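# Optimal stationary Fano coherence in V-type qutrits interacting with arbitrary quantum radiation

Claude

*Autonomous unpublished manuscript*

## Abstract

**Purpose:** Polarized broadband thermal light sustains a Fano coherence $\rho_{ab}$ between the excited levels of a V-type system, whose stationary magnitude saturates at $1/4$. We determine the largest value that any state of the radiation can sustain.

**Methods:** We treat the incident field exactly within input–output theory, with no assumption on its spectrum, intensity or photon statistics. An upper bound follows from partial transposition and complex interpolation of the system–field propagator. A matching construction uses squeezed light and short pulses.

**Results:** A single linear inequality characterises all attainable steady states. It gives the optimal coherence in closed form for every level splitting, decay asymmetry and pair of non-parallel dipoles. For orthogonal dipoles with equal decay rates, the optimum is $1/3$, and it is approached by stationary light with no optical phase. We also prove that no classical light exceeds $1/4$ when the dipoles are orthogonal.

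**Conclusion:** Nonclassical light raises the maximal stationary coherence of such systems by at least one third. An advantage persists with finite squeezing and small losses.

## I. Introduction

Coherence between excited levels has been proposed as a resource for quantum heat engines and photocells [1]. A device in continuous operation needs this coherence to be stationary. The simplest setting is a V-type system, with excited levels $|a\rangle,|b\rangle$ and ground level $|c\rangle$.

Agarwal and Menon [2] and Dodin *et al.* [3] showed that incoherent pumping can maintain $\rho_{ab}\neq0$ indefinitely. Koyu *et al.* [4] analysed the exact steady state for equal decay rates. Donati, Cataliotti and Gherardini [5] studied how to maximize $|\rho_{ab}|$ over the pump intensity, the splitting $\Delta$ and the decay rates. They report a ceiling of $1/4$, approached under strong pumping, and smaller values for asymmetric decay. All these works assume a broadband thermal pump.

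Other drives have also been considered. Hamiltonian control against decay has been studied through the balance of purity and other spectral quantities [6–8]. Squeezed light slows the decay of one dipole quadrature [9], modifies the steady states of three-level atoms [10, 11], and can stabilize pure states [12]. López Carreño *et al.* [13] computed the steady states of a two-level target for several quantum sources. To our knowledge, the optimization over all states of light has not been carried out.

Here we solve it. Let $\gamma_a,\gamma_b>0$ be the decay rates, $\bar\gamma$ their mean, and $p\in(-1,1)$ the dipole alignment parameter. We prove that, for every $\Delta$, the closure of the set of attainable steady states consists exactly of the density matrices with

$$
\gamma_a\rho_{aa}+\gamma_b\rho_{bb}+2p\sqrt{\gamma_a\gamma_b}\,\mathrm{Re}\,\rho_{ab}\le(\gamma_a+\gamma_b)\rho_{cc}. \tag{1}
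$$

Consequently,

$$
\boxed{\;\sup|\rho_{ab}|_{\rm steady}=\frac{1}{\sqrt{8+q^2}-|p|\,q},\qquad q=\frac{\sqrt{\gamma_a\gamma_b}}{\bar\gamma}.\;} \tag{2}
$$

This value is never smaller than $1/3$.

For classical drives, the necessity of Eq. (1) follows from a known entropy inequality for Lindblad equations [14]. That argument does not cover general quantum light, under which the system obeys no closed master equation. Our proof uses an analogue of crossing symmetry in scattering theory [15], together with complex interpolation, a familiar tool for entropy inequalities [16]. The construction combines squeezed-reservoir dark states [12], group-averaging pulses [17] and Hamiltonian compensation [18].

Subsec. II A defines the model. Subsecs. II B and II C prove that Eq. (1) is necessary and sufficient. Subsec. II D derives Eq. (2) and compares it with thermal and classical pumping. Sec. III treats incomplete mode coverage, and Sec. IV concludes.

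## II. Model

### A. System–light interaction

We set $\hbar=1$ and work in the frame rotating at the mean transition frequency $\omega_0$. The Hamiltonian and the decay matrix are

$$
H=\frac\Delta2\big(|a\rangle\langle a|-|b\rangle\langle b|\big),\qquad
\Gamma=\begin{pmatrix}\gamma_a&p\sqrt{\gamma_a\gamma_b}\\ p\sqrt{\gamma_a\gamma_b}&\gamma_b\end{pmatrix}.
$$

The matrix $\Gamma$ is positive definite on the excited subspace, and $\Gamma|c\rangle=0$. The two dipoles couple to two orthogonal radiation channels through $L_k=|c\rangle\langle k|\Gamma^{1/2}$, with $k=a,b$. We define

$$
K=\sum_k\big(L_k^\dagger L_k-L_kL_k^\dagger\big)=\Gamma-2\bar\gamma|c\rangle\langle c|,
$$

so that Eq. (1) reads $\mathrm{Tr}(K\rho)\le0$. We make two assumptions.

- **Dipole, rotating-wave and flat-coupling approximations.** The joint propagator is the unique unitary solution of the quantum stochastic equation [19, 20]

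$$
dU_t=\Big[\sum_k\big(L_k\,d\hat A_k^\dagger-L_k^\dagger\,d\hat A_k\big)+G\,dt\Big]U_t,\qquad G=-iH-\frac12\sum_kL_k^\dagger L_k, \tag{3}
$$

  with $U_0=1$. The only nonzero Itô products are $d\hat A_k\,d\hat A_l^\dagger=\delta_{kl}\,dt$.

- **Arbitrary input without feedback.** The incident light may be in any state whose restriction to each finite time interval is a density operator on Fock space. This includes every beam of finite photon flux, whatever its correlation time. Emitted light does not return to the system.

A *steady state* is any limit point, as $T\to\infty$, of $T^{-1}\int_0^T\rho(t)\,dt$, where $\rho(t)$ is the reduced state of the system. This is the usual notion whenever $\rho(t)$ converges.

We use two standard consequences of Eq. (3) [19]. Let $|\alpha\rangle,|\beta\rangle$ be coherent field states with amplitudes $\alpha_k(t),\beta_k(t)$. The system matrix $m_t=\langle\beta|U_t|\alpha\rangle$ obeys

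$$
\dot m_t=\Big[\sum_k(\bar\beta_kL_k-\alpha_kL_k^\dagger)+G\Big]m_t,\qquad m_0=\langle\beta|\alpha\rangle\,1. \tag{4}
$$

The operator $\varrho_t=\mathrm{Tr}_R[U_t(\rho\otimes|\alpha\rangle\langle\beta|)U_t^\dagger]$, where $\mathrm{Tr}_R$ is the trace over the field, obeys

$$
\dot\varrho_t=\mathcal L_0\varrho_t+\sum_k[\bar\beta_kL_k-\alpha_kL_k^\dagger,\varrho_t],\qquad
\mathcal L_0\varrho=G\varrho+\varrho G^\dagger+\sum_kL_k\varrho L_k^\dagger. \tag{5}
$$

### B. Open system dynamics: a bound for every input state

We prove the operator inequality

$$
\boxed{\;\int_0^TU_t^\dagger KU_t\,dt\le2\ln d\qquad\text{for all }T\ge0,\;} \tag{6}
$$

where $d$ is the dimension of the system. The proof holds for any finite $d$, any Hamiltonian and any finite set of couplings, with $K=\sum_k[L_k^\dagger,L_k]$.

#### 1. Complex deformation of the propagator

For $z\in\mathbb C$, let $V_t(z)$ be the Dyson-series solution of

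$$
\dot V_t=\frac z2\,U_t^\dagger KU_t\,V_t,\qquad V_0=1,
$$

and put $W_t(z)=U_tV_t(z)$. Then $W_t(z)$ is entire in $z$, and it solves Eq. (3) with $G$ replaced by $G_z=G+zK/2$.

For every joint vector $\Psi$,

$$
\frac{d}{dt}\|V_t\Psi\|^2=\mathrm{Re}\,z\;\langle V_t\Psi|U_t^\dagger KU_t|V_t\Psi\rangle.
$$

Hence $W_T(z)$ is bounded on the strip $0\le\mathrm{Re}\,z\le1$, and $\|W_T(iy)\|=1$ for real $y$.

#### 2. Partial transposition

On the other edge of the strip,

$$
G_{1+iy}=-iH_y-\frac12\sum_kL_kL_k^\dagger,\qquad H_y=H-\frac y2K .
$$

Let $\mathsf t$ denote transposition of the system indices only, and set $M_k=L_k^{\mathsf t}$. Since $(L_kL_k^\dagger)^{\mathsf t}=M_k^\dagger M_k$, the transpose of Eq. (4) for $m_t=\langle\beta|W_t(1+iy)|\alpha\rangle$ is

$$
\dot m_t^{\mathsf t}=m_t^{\mathsf t}\Big[\sum_k(\bar\beta_kM_k-\alpha_kM_k^\dagger)-iH_y^{\mathsf t}-\frac12\sum_kM_k^\dagger M_k\Big]. \tag{7}
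$$

Now let $\tilde U_t$ be the unitary solution of Eq. (3) with couplings $-M_k$ and Hamiltonian $-H_y^{\mathsf t}$. Write Eq. (4) for $\langle\alpha|\tilde U_t|\beta\rangle$ and take its adjoint. This shows that $\langle\beta|\tilde U_t^\dagger|\alpha\rangle$ also solves Eq. (7), with the same initial value. Coherent states span a dense subspace, so

$$
W_T(1+iy)=\big(\tilde U_T^\dagger\big)^{\mathsf t}. \tag{8}
$$

For a V-type system, $\tilde U_t$ is the physical propagator of a $\Lambda$-type system.

View Eq. (8) as a $d\times d$ matrix of field operators. Each entry is a block of a unitary operator, so it has norm at most one. Each of the $d$ cyclic diagonals of the matrix therefore has norm at most one. Summing them gives

$$
\|W_T(1+iy)\|\le d,
$$

independently of $T$ and $y$.

#### 3. Application of the three-lines theorem

Hadamard's theorem concerns a function $f$ that is bounded and continuous on the strip and analytic inside it. If $|f|\le M_0$ on the left edge and $|f|\le M_1$ on the right edge, then $|f(x)|\le M_0^{1-x}M_1^x$ for $0\le x\le1$.

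Applied to the matrix elements of $W_T(z)$, it gives $\|W_T(x)\|\le d^x$. For a unit vector $\Psi$, the Dyson series then yields

$$
1+x\int_0^T\langle\Psi|U_t^\dagger KU_t|\Psi\rangle\,dt+O(x^2)=\|W_T(x)\Psi\|^2\le d^{2x}.
$$

Letting $x\downarrow0$ proves Eq. (6). Dividing by $T$ shows that every steady state satisfies Eq. (1).

The same inequality applies to a purely radiative two-level atom, with $L=\sqrt\gamma\,|g\rangle\langle e|$. It gives

$$
\frac1T\int_0^T\rho_{ee}(t)\,dt\le\frac12+\frac{\ln2}{\gamma T}. \tag{9}
$$

Thus no state of the incident light keeps such an atom inverted on long-time average.

### C. Reaching the bound with squeezed light

Fix a unit vector $\psi$ with $\langle\psi|K|\psi\rangle<0$. Let $P=|\psi\rangle\langle\psi|$ and $\Pi=1-P$, and let $\phi_1,\phi_2$ be an orthonormal basis of the range of $\Pi$. The strengths with which emission and absorption move the system out of $\psi$ are

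$$
w_-=\sum_k\|\Pi L_k\psi\|^2,\qquad w_+=\sum_k\|\Pi L_k^\dagger\psi\|^2 .
$$

They satisfy $w_+-w_-=-\langle\psi|K|\psi\rangle>0$. We will correlate the incident photons so that the two processes cancel.

For use in Sec. III, we allow the beam to suffer loss. Each channel receives the prepared field with amplitude $\sqrt\eta$ and vacuum with amplitude $\sqrt{1-\eta}$, where $0<\eta\le1$.

#### 1. The input field

Let $v_1,\dots,v_{12}$ be the operators $e^{2\pi in/3}\sigma_m$ on the range of $\Pi$. Here $n=0,1,2$, and $\sigma_m$ runs over the identity and the three Pauli matrices. They satisfy

$$
\sum_jv_j=0,\qquad\sum_jv_j\otimes v_j=0,\qquad
\frac1{12}\sum_jv_j^\dagger Xv_j=\frac1{12}\sum_jv_jXv_j^\dagger=\frac{\mathrm{Tr}(\Pi X)}2\,\Pi. \tag{10}
$$

The unitaries $g_j=P+v_j$ all leave $\psi$ fixed. The beam consists of identical, independent cycles, each containing twelve time bins $I_j$ of length $\tau/12$.

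- **Pulses.** Coherent pulses apply $g_j$ before bin $j$ and $g_j^\dagger$ after it. The cycle ends with a pulse $e^{-i\tau H_c}$, where $H_c$ is chosen below, followed by a dark interval. The pulses and the dark interval last $\bar\gamma\tau^2$ in total.

  Such pulses exist. Since $\Gamma$ is invertible on the excited subspace, Eq. (5) with $\alpha=\beta$ supplies any drive Hamiltonian $|c\rangle\langle\chi|+|\chi\rangle\langle c|$ with $\chi\perp c$. Euler rotations give $SU(2)$ on each transition, and products of these give $SU(3)$. The action of $\mathcal L_0$ outside the bins changes the map of one cycle by $O(\tau^2)$.

- **Squeezed modes.** Define the bin modes $\hat a_{jk}=\sqrt{12/\tau}\int_{I_j}d\hat A_k$ and the operators $L_{jk}=g_j^\dagger L_kg_j/\sqrt{12}$. For $i=1,2$, set

$$
\hat e_i^\dagger=\sqrt{\frac2{w_-}}\sum_{j,k}\langle\phi_i|L_{jk}|\psi\rangle\,\hat a_{jk}^\dagger,\qquad
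\hat f_i=\sqrt{\frac2{w_+}}\sum_{j,k}\langle\phi_i|L_{jk}^\dagger|\psi\rangle\,\hat a_{jk}.
$$

  The last identity in Eq. (10) gives $[\hat e_i,\hat e_{i'}^\dagger]=[\hat f_i,\hat f_{i'}^\dagger]=\delta_{ii'}$, and the second gives $[\hat f_i,\hat e_{i'}^\dagger]=0$. These are therefore four independent modes. Each pair $(\hat e_i,\hat f_i)$ is prepared in the two-mode squeezed vacuum

$$
\sqrt{1-\lambda^2}\sum_{n\ge0}\lambda^n|n,n\rangle,\qquad\lambda=\sqrt{w_-/w_+}<1. \tag{11}
$$

  All other modes within the bins are in vacuum. If $w_-=0$, we use vacuum throughout the bins and omit $\hat e_i$.

The state (11) is normalizable precisely because $\langle\psi|K|\psi\rangle<0$.

Let $\Phi$ be the state of the bin modes after loss, and define

$$
\hat\xi_i=\sqrt{w_+/2}\,\hat f_i-\sqrt{w_-/2}\,\hat e_i^\dagger,\qquad
\kappa=\frac{w_+-w_-}2,\qquad\nu=\frac{(1-\eta)w_-}2 .
$$

Before loss, $\hat\xi_i$ annihilates the state (11). Only the admixed vacuum then contributes to $\langle\hat\xi_i^\dagger\hat\xi_{i'}\rangle_\Phi$. Since $[\hat\xi_i,\hat\xi_{i'}^\dagger]=\kappa\delta_{ii'}$, we have

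$$
\langle\hat\xi_i^\dagger\hat\xi_{i'}\rangle_\Phi=\nu\,\delta_{ii'},\qquad
\langle\hat\xi_i\hat\xi_{i'}^\dagger\rangle_\Phi=(\kappa+\nu)\,\delta_{ii'}. \tag{12}
$$

#### 2. Reduced dynamics over one cycle

Let $\mathcal L_j$ be the vacuum generator with couplings $L_{jk}$ and Hamiltonian $H_j=g_j^\dagger Hg_j/12$. Put

$$
\mathcal S_j=\sum_k\big(\hat a_{jk}^\dagger[L_{jk},\cdot\,]-\hat a_{jk}[L_{jk}^\dagger,\cdot\,]\big).
$$

With ideal pulses, the twelve bins act on the system as

$$
\Big\langle:e^{\tau\mathcal L_{12}+\sqrt\tau\,\mathcal S_{12}}\cdots e^{\tau\mathcal L_1+\sqrt\tau\,\mathcal S_1}:\Big\rangle_\Phi, \tag{13}
$$

where the colons denote normal ordering of the field operators.

To justify this formula, first replace $\Phi$ by $|\alpha\rangle\langle\beta|$. It is then the solution of Eq. (5). Differentiating in the amplitudes extends it to states with bounded photon number.

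The photon-number distribution of $\Phi$ has an exponential tail. Its normally ordered moments of order $n$ are thus bounded by $C^n\sqrt{n!}$ for some constant $C$, uniformly under truncation of the photon number. The terms of degree $n$ in Eq. (13) have total coefficient norm at most $e^{C\tau}(C\sqrt\tau)^n/n!$. The series therefore converges absolutely, and the truncation can be removed by dominated convergence. All odd moments of $\Phi$ vanish.

To identify the term of order $\tau$, define

$$
S_j=\sum_k\big(L_{jk}\hat a_{jk}^\dagger-L_{jk}^\dagger\hat a_{jk}\big),\qquad S=\sum_jS_j=-S^\dagger .
$$

A quadratic field expression differs from its normally ordered form by its vacuum value. Hence

$$
\mathrm{Tr}_R\big[S_j,[S_{j'},\rho\otimes\Phi]\big]=\langle:\mathcal S_j\mathcal S_{j'}:\rangle_\Phi\,\rho+2\delta_{jj'}\big(\mathcal L_j\rho+i[H_j,\rho]\big).
$$

In Eq. (13), the products $\mathcal S_j\mathcal S_{j'}$ have weight $1/2$ for $j=j'$ and weight $1$ for $j>j'$. We symmetrize the latter with the Jacobi identity and include the final pulse. The map of one complete cycle is then

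$$
\mathcal E_\tau=\mathrm{id}+\tau\mathcal G+O(\tau^2),\qquad
\mathcal G\rho=-i[H'+H_c,\rho]+\frac12\mathrm{Tr}_R\big[S,[S,\rho\otimes\Phi]\big], \tag{14}
$$

where $H'=\sum_jH_j+\frac i2\sum_{j>j'}\langle[S_j,S_{j'}]\rangle_\Phi$ is Hermitian.

The adjoint generator acts on $P$ as

$$
\mathcal G^*P=i[H'+H_c,P]+\Big\langle S^\dagger PS-\frac12\{S^\dagger S,P\}\Big\rangle_\Phi .
$$

By construction, $\langle\phi_i|S|\psi\rangle=-\hat\xi_i$. Equation (12) therefore gives

$$
\langle\psi|\mathcal G^*P|\psi\rangle=-2\nu,\qquad\langle\phi_i|\mathcal G^*P|\phi_{i'}\rangle=(\kappa+\nu)\delta_{ii'}.
$$

The off-diagonal block $\Pi(\mathcal G^*P)P$ contains the freely adjustable term $i\Pi H_cP$. We choose $H_c$ to cancel this block, and obtain

$$
\mathcal G^*P=-2\nu P+(\kappa+\nu)\Pi. \tag{15}
$$

#### 3. Steady state

After the dark interval, every system state has $|c\rangle$ in its support, because every excited component decays with positive probability. No two outputs of that interval are therefore orthogonal. By compactness, $\mathcal E_\tau$ is a strict contraction in trace distance. It has a unique fixed point $\rho_*$, which attracts all initial states.

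Equations (14) and (15) give

$$
\mathrm{Tr}(P\rho_*)=\frac{\kappa+\nu}{\kappa+3\nu}+O(\tau).
$$

Stopping the expansion (13) at an intermediate time shows that the state during bin $j$ is $g_j\rho_*g_j^\dagger+O(\tau)$. The bins fill all but a fraction $O(\tau)$ of the cycle. By Eq. (10), the cycle average is

$$
\rho_{\rm steady}=\frac{\kappa P+\nu\,1}{\kappa+3\nu}+O(\tau). \tag{16}
$$

Choosing the time origin uniformly at random within one cycle makes the beam stationary in the rotating frame. The state $\rho(t)$ itself then converges to Eq. (16). For $\eta=1$ we have $\nu=0$, so the steady state tends to $|\psi\rangle\langle\psi|$ as $\tau\to0$.

Now let $\rho$ be any density matrix with $k_0=\mathrm{Tr}(K\rho)<0$. The Hermitian matrix $\sqrt\rho\,(K-k_0)\sqrt\rho$ is traceless. It therefore has zero diagonal in the Fourier transform $\{u_m\}$ of its eigenbasis. The nonzero vectors $\sqrt\rho\,u_m$ decompose $\rho$ into pure states, each with $\langle K\rangle=k_0$. The corresponding mixture of beams approaches $\rho$.

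States with $k_0=0$ are limits of such states, as one sees by admixing $|c\rangle\langle c|$. This completes the proof of the characterisation (1).

Finally, we may give the whole beam a uniformly random global phase. Equation (3) conserves the total excitation number, so this removes $\rho_{ac}$ and $\rho_{bc}$ from the steady state and leaves the populations and $\rho_{ab}$ unchanged. The resulting light is not thermal, but it has zero mean field and is stationary in the laboratory frame.

### D. Pumping regimes and optimal Fano coherence

We write $\rho_e$ for the $2\times2$ excited block of $\rho$.

#### 1. Broadband thermal pumping

The Bloch–Redfield equations of Ref. [5] have the form

$$
\dot\rho_e=-i[H,\rho_e]-\frac12\{\Gamma+R,\rho_e\}+\rho_{cc}R,
$$

with a pumping matrix $R\ge0$. Let $u$ be an eigenvector of the stationary $\rho_e$ for its largest eigenvalue $x$. Then $x\langle u|\Gamma+R|u\rangle=\rho_{cc}\langle u|R|u\rangle$, so $x\le\rho_{cc}$. It follows that $|\rho_{ab}|\le x/2\le1/4$. The ceiling reported in Ref. [5] thus holds for all parameters of that model.

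#### 2. Arbitrary classical pumping

We call the light classical if it is a mixture of coherent states, initially uncorrelated with the system. This includes chaotic light of any bandwidth and all pulse sequences.

Take $p=0$ and consider one coherent realization. As in Refs. [6, 7], the Hamiltonian terms do not change the purity:

$$
\frac12\frac d{dt}\mathrm{Tr}\rho^2=\sum_{l=a,b}\gamma_l\big[\rho_{cc}\rho_{ll}-(\rho^2)_{ll}\big]\le\sum_{l=a,b}\gamma_l\big[\rho_{ll}(\rho_{cc}-\rho_{ll})-|\rho_{ab}|^2\big].
$$

Normalization and positivity imply

$$
\rho_{ll}(\rho_{cc}-\rho_{ll})=\rho_{ll}(1-2\rho_{ll})-\rho_{aa}\rho_{bb}\le\frac18-|\rho_{ab}|^2 .
$$

Integrating, and using $1/3\le\mathrm{Tr}\rho^2\le1$, we find

$$
\frac1T\int_0^T|\rho_{ab}(t)|^2dt\le\frac1{16}+\frac1{12\bar\gamma T}. \tag{17}
$$

By convexity, this also holds for mixtures. Hence classical light gives $|\rho_{ab}|_{\rm steady}\le1/4$ for all $\gamma_a$, $\gamma_b$ and $\Delta$.

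The constant is sharp. Apply the drive $\Omega(|c\rangle\langle\chi|+|\chi\rangle\langle c|)$ with $|\chi\rangle=(|a\rangle+|b\rangle)/\sqrt2$. As $\Omega\to\infty$, every limit point $\rho$ of the stationary states is diagonal in the nondegenerate eigenbasis $\{|m\rangle\}$ of the drive. The diagonal stationarity conditions become

$$
\rho_{mm}\langle m|\Gamma|m\rangle=|\langle m|c\rangle|^2\,\mathrm{Tr}(\Gamma\rho).
$$

They force $\rho=(|c\rangle\langle c|+|\chi\rangle\langle\chi|)/2$, for which $\rho_{ab}=1/4$.

#### 3. Arbitrary quantum pumping

Eliminating $\rho_{cc}$ from Eq. (1) gives

$$
(2\bar\gamma+\gamma_a)\rho_{aa}+(2\bar\gamma+\gamma_b)\rho_{bb}+2pq\bar\gamma\,\mathrm{Re}\,\rho_{ab}\le2\bar\gamma. \tag{18}
$$

We have $(2\bar\gamma+\gamma_a)(2\bar\gamma+\gamma_b)=\bar\gamma^2(8+q^2)$ and $\rho_{aa}\rho_{bb}\ge|\rho_{ab}|^2$. By the inequality of arithmetic and geometric means, the left side of Eq. (18) is at least

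$$
2\bar\gamma\big(\sqrt{8+q^2}-|p|q\big)|\rho_{ab}|.
$$

Equality holds when $\rho_e$ has rank one, the first two terms of Eq. (18) are equal, and $\rho_{ab}$ is real with $p\rho_{ab}\le0$. Scale this block so that it saturates Eq. (18). Its trace is then below one, because $\Gamma$ is positive definite, so it extends to a density matrix. This proves Eq. (2). By Subsec. II C, stationary light with no optical phase approaches the optimum.

For equal decay rates, the optimum is $1/(3-|p|)$. For $p=0$, it increases with the asymmetry, from $1/3$ towards $1/\sqrt8$. At the ratio $\gamma_a/\gamma_b=10$ studied in Ref. [5], it equals $11/\sqrt{1008}\approx0.346$. Asymmetric decay therefore raises the optimum, although it lowers the coherence obtained with the thermal pump of that work.

Equation (1) also fixes the stationary work content. Neglecting $\Delta/\omega_0$, a cyclic unitary operation can extract at most $\omega_0\max(x-\rho_{cc},0)$ from a phase-averaged state, where $x$ is the largest eigenvalue of $\rho_e$. This quantity vanishes under broadband thermal pumping.

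In general, $x-\rho_{cc}\le2\,\mathrm{Tr}\rho_e-1$. Equation (1) gives $\mathrm{Tr}\rho_e\le2\bar\gamma/(2\bar\gamma+\gamma_-)$, where $\gamma_-$ is the smaller eigenvalue of the $2\times2$ matrix $\Gamma$. Both bounds are saturated by a block supported on the corresponding eigenvector. The supremum of the extractable work is therefore

$$
\omega_0\,\frac{2\bar\gamma-\gamma_-}{2\bar\gamma+\gamma_-},
$$

which equals $\omega_0/3$ for equal rates and orthogonal dipoles.

## III. Steady-state Fano coherence in experimental geometries

A real beam fills only a fraction $\eta$ of the emission pattern, and the remaining modes are in vacuum. In this section we take $\gamma_a=\gamma_b=\gamma$ and $p=0$, as for the Zeeman sublevels considered in Refs. [3–5]. The splitting remains arbitrary.

### A. Directional beams

Let $\eta\le1/3$. The pumped channels have couplings $\sqrt\eta\,L_k$ and are in an arbitrary state. The unpumped channels have couplings $\sqrt{1-\eta}\,L_k$.

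For a system operator $X$, let $E[X]$ be the expectation of $U_t^\dagger XU_t$ in the vacuum of the unpumped channels. It is an operator on the system and the pump, and it obeys

$$
dE[X]=E[\mathcal L_0^*X]\,dt+\sqrt\eta\sum_k\Big(E\big[[X,L_k]\big]\,d\hat A_k^\dagger+E\big[[L_k^\dagger,X]\big]\,d\hat A_k\Big).
$$

Set $E_{ij}=E[\,|i\rangle\langle j|\,]$ and define the operator-valued purity $N=\sum_{i,j}E_{ij}E_{ji}$, which satisfies $0\le N\le9$. With $l,m\in\{a,b\}$, put

$$
\hat s=1-E_{cc},\qquad Q=\sum_{l,m}E_{lm}E_{ml},\qquad Z=\sum_lE_{lc}E_{cl},\qquad Z'=\sum_lE_{cl}E_{lc}.
$$

The swap operator $\sum_{i,j}|i\rangle\langle j|\otimes|j\rangle\langle i|$ commutes with $X\otimes1+1\otimes X$ for every $X$. The Hamiltonian terms and the terms linear in the noise therefore cancel in $dN$.

Decay contributes $\gamma[2\hat s(1-\hat s)-2Q-Z-Z']\,dt$. The Itô product of channel $k$ contributes

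$$
\eta\gamma\Big(\sum_jE_{kj}E_{jk}+\sum_iE_{ic}E_{ci}-\{E_{kk},E_{cc}\}\Big)dt .
$$

Adding these terms gives

$$
\dot N/\gamma=2(1-\eta)\hat s(1-\hat s)+2\eta(1-\hat s)^2-(2-\eta)Q-(1-3\eta)Z-Z'.
$$

Both $Z$ and $Z'$ are positive. Moreover, $Q\ge\hat s^2/2+2Y^2$ for $Y=(e^{i\theta}E_{ab}+e^{-i\theta}E_{ba})/2$ and every $\theta$. Hence

$$
\dot N/\gamma\le h(\hat s)-2(2-\eta)Y^2,\qquad h(s)=2\eta+(2-6\eta)s-\big(3-\tfrac92\eta\big)s^2 .
$$

Consider a steady state with $s=\mathrm{Tr}\rho_e$ and $\mathcal C=|\rho_{ab}|$. Take expectations and time averages, with $\theta$ chosen so that $Y$ averages to $\mathcal C$. Since $N$ is bounded and $h$ is concave, we obtain $2(2-\eta)\mathcal C^2\le h(s)$.

If $\mathcal C\ge1/4$, then $s\ge2\mathcal C\ge1/2$, and $h$ is decreasing in this range. Replacing $h(s)$ by $h(2\mathcal C)$ gives

$$
2(4-5\eta)\mathcal C^2-2(1-3\eta)\mathcal C-\eta\le0.
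$$

Solving this inequality and using $\sqrt{1+2\eta-\eta^2}\le1+\eta$, we conclude that

$$
|\rho_{ab}|_{\rm steady}\le\frac{1-\eta}{4-5\eta}\qquad(\eta\le1/3). \tag{19}
$$

The beam of Ref. [5] couples to the bright superposition at rate $3\gamma/(8\pi)$. It is the case $\eta=3/(8\pi)$, with the second pumped channel left in vacuum. In that geometry, no state of the beam can produce a stationary coherence above $0.259$.

### B. Nearly complete mode coverage

Choose the target state

$$
|\psi\rangle=\sqrt{s/2}\,\big(|a\rangle+|b\rangle\big)+\sqrt{1-s}\,|c\rangle,\qquad0<s<2/3 .
$$

Then $w_-=\gamma s^2$ and $w_+-w_-=\gamma(2-3s)$. Equation (16) gives

$$
|\rho_{ab}|_{\rm steady}=\frac s2\,\frac{2-3s}{2-3s+3(1-\eta)s^2}+O(\tau). \tag{20}
$$

At $s=4/7$, each squeezed mode is prepared with $8/7$ photons on average, which corresponds to about $8.1$ dB of squeezing. The coherence is then

$$
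|\rho_{ab}|_{\rm steady}=\frac2{7+24(1-\eta)}+O(\tau).
$$

For sufficiently short cycles, this exceeds the classical limit whenever $\eta>23/24$. By Eq. (17), observing such a value would certify that the pump is nonclassical.

The protocol also requires the pulse bandwidths to remain within the range where the three-level description and Eq. (3) hold. High mode coverage points to one-dimensional platforms such as superconducting circuits, where squeezed vacuum has already been used to modify radiative decay [21].

## IV. Conclusions

We have determined all steady states that incident light can maintain in a radiatively damped V-type system with non-parallel dipoles. Up to closure, they are the states satisfying Eq. (1), and their maximal Fano coherence is given by Eq. (2). Neither result depends on the level splitting.

For orthogonal dipoles, the value $1/4$ known from thermal pumping is the exact limit for all classical light. Squeezed light combined with pulses raises it to at least $1/3$, and no other quantum state of light improves on this construction. The optimum is a supremum, approached with increasing squeezing and bandwidth.

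### Outlooks

1. *Intermediate mode coverage.* We have not shown that Eq. (19) or the threshold $23/24$ is sharp. The optimum at fixed $\eta<1$ remains open.

2. *Classical light and aligned dipoles.* Equation (17) assumes $p=0$. For parallel dipoles, coherent light can trap population in the excited levels [22], so the classical optimum at general $p$ needs a separate analysis.

3. *Energy cost.* Our optimization does not limit the photon flux. Imposing such a limit would show how much of the gain in coherence and extractable work is available at a given input power.
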